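\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{{\bf k}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Semi-invariants of tame quivers by clearing denominators]
{Semi-invariants of tame quivers by clearing denominators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Skowro\'nski and Weyman that
describes the algebra of semi-invariants of a tame quiver as a polynomial
algebra or a hypersurface. An arbitrary semi-invariant is written as a
fraction in a few explicit ones, and evaluation at suitable representations
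shows that the fraction has no denominator. This yields generators and
relations directly from the classification of the indecomposable
representations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of any characteristic,
and $Q$ is a quiver without oriented cycles whose underlying graph is an
extended Dynkin diagram. Its vertices form a set $Q_0$ and its arrows
$\varphi:t\varphi\to h\varphi$ form a set $Q_1$. For a dimension vector
$\alpha$, the groups $GL(\alpha)=\prod_a GL(\alpha_a)$ and
$SL(\alpha)=\prod_a SL(\alpha_a)$ act by base change on
\[
R(Q,\alpha)=\bigoplus_{\varphi\in Q_1}
\Hom(\kk^{\alpha_{t\varphi}},\kk^{\alpha_{h\varphi}}).
\]
A {\it weight} is a linear function $\chi(\beta)=\sum_a\chi_a\beta_a$ on
$\ZZ^{Q_0}$ with integer coefficients. A {\it semi-invariant} of weight
$\chi$ is a polynomial $g$ on $R(Q,\alpha)$ satisfying
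$g(s^{-1}V)=\prod_a\det(s_a)^{\chi_a}g(V)$ for $s\in GL(\alpha)$. The
semi-invariants span the algebra
\[
A=\kk[R(Q,\alpha)]^{SL(\alpha)},
\]
which is graded by the weights as soon as all $\alpha_a$ are positive.

Skowro\'nski and Weyman \cite{skw} found generators and relations for $A$
and deduced that $A$ is a polynomial algebra or a hypersurface. When
$GL(\alpha)$ has a dense orbit, $A$ is polynomial by an argument of Sato and
Kimura \cite{sk}. By Ringel's work \cite{ri}, the remaining dimension vectors
are those of the form (\ref{canonical}) below, and the substance of the
theorem lies there. Our purpose is to give a simpler proof for these vectors.
We obtain the presentation of $A$ in \ref{presentation}, and in \ref{main}
the exact criterion for $A$ to be polynomial, as formulated by Shmelkin
\cite[Theorem~8.6]{sh}.

Several proofs have appeared since \cite{skw}. Shmelkin combines Luna's slice
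theorem and the Luna-Richardson theorem with the theorem of Derksen and Weyman
\cite{dw} that Schofield's determinants span $A$. The short proof of
Di~Trapano \cite{dt}, which is the closest to ours, rests on the same spanning
theorem, on the reciprocity formula of \cite{dw}, and on the theorem of
\cite{dsw} expressing dimensions of weight spaces as numbers of
subrepresentations. Bobi\'nski \cite{bo} treats all concealed-canonical
algebras, again starting from a spanning theorem. All three proofs also use
the classification of the representations of $Q$. We keep this classification
and use none of the other theorems just listed.

The argument runs as follows. We construct determinants $y_i$ and
semi-invariants $f_0,\dots,f_p$, the coefficients of a binary form. By looking
at a generic representation (\ref{weights}, \ref{generic}) we see that every
semi-invariant is a Laurent monomial in the $y_i$ times a rational function of
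$f_0,\dots,f_p$. In \ref{test} we exhibit representations at which no $y_i$
vanishes, and others at which exactly one prescribed $y_i$ vanishes. The
former force the rational function to be a polynomial, and the latter force
the exponents to be non-negative. The relations are then read off from the
weights.

The objects involved are known. The determinants are Schofield's \cite{sch},
and the admissible arcs indexing them come from \cite{skw}. The generic
representation, the semi-invariants $f_0,\dots,f_p$, and the description of
the rational invariants go back to Ringel \cite{ri}. The parametrization of
the tubes is taken from Crawley-Boevey \cite[\S9]{cb}. We prove what we need
about all of them. Passing from rational invariants to semi-invariants by
factorization is the idea of \cite{sk}. Paquette, Prasad, and Wehlau
\cite{ppw} used factorization to obtain complete intersections when generic
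orbits have codimension one, which here means $p=1$. Our contribution is the
evaluation argument of \ref{presentation}, which works for every $p$ and
replaces both the spanning theorem and the dimension counts.

\section{Determinants and regular representations.}

For representations $W$ and $V$ of $Q$, the map
\[
d^W_V:\bigoplus_{a\in Q_0}\Hom(W(a),V(a))\to
\bigoplus_{\varphi\in Q_1}\Hom(W(t\varphi),V(h\varphi))
\]
sending $(\phi_a)$ to $(V(\varphi)\phi_{t\varphi}-\phi_{h\varphi}W(\varphi))$
has kernel $\Hom(W,V)$ and cokernel $\Ext(W,V)$. So the Euler form
$\langle\beta,\gamma\rangle=\sum_a\beta_a\gamma_a-
\sum_\varphi\beta_{t\varphi}\gamma_{h\varphi}$ satisfies
\[
\langle\dim W,\dim V\rangle=\dim\Hom(W,V)-\dim\Ext(W,V).
\]
In particular, the orbit of $V$ has codimension $\dim\Ext(V,V)$. If
$\langle\dim W,\alpha\rangle=0$, then $d^W_V$ is a square matrix for
$V\in R(Q,\alpha)$, and we set $c(W,V)=\det d^W_V$. The action of $GL(\alpha)$
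on the source and the target of $d^W_V$ shows that $c(W,\cdot)$ is a
semi-invariant of weight $\langle\dim W,\cdot\rangle$. It vanishes at $V$
exactly when $\Hom(W,V)\neq0$.

Let $\delta$ be the minimal positive imaginary root. Its coordinates are all
positive, and we fix a vertex $z$ with $\delta_z=1$. The weight
$\sigma=\langle\delta,\cdot\rangle=-\langle\cdot,\delta\rangle$ is the
{\it defect}. A representation is {\it regular} if all its indecomposable
summands have defect $0$. We use the following standard parts of the
classification (\cite{dr}; see also \cite[\S\S7--9]{cb}).

\smallskip
{\bf (a)} Every $\beta\in\ZZ_+^{Q_0}$ with $\langle\beta,\beta\rangle=1$ is
the dimension of an indecomposable representation. If an indecomposable has
negative defect, then so do all its non-zero subrepresentations.

{\bf (b)} The regular representations form an exact Abelian subcategory. It is
the direct sum of infinitely many subcategories, the {\it tubes}, with no
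homomorphisms or extensions between different tubes. The Auslander-Reiten
translation $\tau$ is an autoequivalence of each tube, and
$\dim\Ext(U,U')=\dim\Hom(U',\tau U)$. The simple objects of a tube are
permuted cyclically by $\tau$, and their dimensions add up to $\delta$. For
each simple object $S$ and each length there is a unique indecomposable object
of this length with top $S$. It is uniserial, with factors
$S,\tau S,\tau^2S,\dots$ from the top down.

{\bf (c)} There are $\nu\le3$ tubes with more than one simple object; we call
them {\it exceptional}. Let $E_i$, $i\in I_j$, be the simple objects of the
$j$-th one, and put $I=I_1\sqcup\dots\sqcup I_\nu$ and $e_i=\dim E_i$. The
vectors $\delta$ and $e_i$ span the hyperplane $\sigma=0$ of ${\bf Q}^{Q_0}$,
and all linear relations among them follow from
$\sum_{i\in I_j}e_i=\delta$.
\smallskip

We order each $I_j$ cyclically by the rule $E_{i+1}=\tau E_i$. Let $L_0$ be
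the indecomposable projective representation with $\Hom(L_0,V)=V(z)$. Then
$\langle\dim L_0,\beta\rangle=\beta_z$, so $L_0$ has defect $-1$. Together
with (c), this shows that a weight vanishing on $\delta$ and on all $e_i$ lies
in $\ZZ\sigma$.

For the rest of the paper we fix a dimension vector
\begin{equation}\label{canonical}
\alpha=p\delta+\sum_{i\in I}p_ie_i,\qquad p>0,\quad p_i\ge0,
\end{equation}
where the coefficients are integers and each set
$Z_j=\{i\in I_j\mid p_i=0\}$ is non-empty. This is Ringel's canonical
decomposition. If $V\in R(Q,\alpha)$ is regular and $V_T$ is its component in
the tube $T$, then
\begin{equation}\label{components}
\dim V_T=m_T\delta+\sum_{E_i\in T}p_ie_i,\qquad m_T\in\ZZ_+,\quad
\sum_Tm_T=p.
\end{equation}
Indeed, let $q_i$ be the multiplicity of $E_i$ in a regular composition series
of $V$. By (c) the difference $q_i-p_i$ is constant on $I_j$, and it is
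non-negative on $Z_j$.

\section{Arcs in the exceptional tubes.}

An {\it arc} is a sequence $[k,l]=(k,k+1,\dots,l)$ of distinct elements of
some $I_j$; it may exhaust $I_j$. Let $E_{k,l}$ be the uniserial object with
factors $E_k,\dots,E_l$ from the top down. Its non-zero regular quotients are
the $E_{k,m}$ and its non-zero regular subobjects are the $E_{m,l}$, where
$m\in[k,l]$. Considering the image of a homomorphism, we get
\begin{equation}\label{hom}
\Hom(E_{k,l},E_{k',l'})\neq0\iff k\in[k',l']\ \text{ and }\ l'\in[k,l].
\end{equation}

\begin{definition}
For $i\in I$ let $i^*$ be the first term of $i+1,i+2,\dots$ with
$p_{i^*}\le p_i$; possibly $i^*=i$. Put $J=\{i\in I\mid p_{i^*}=p_i\}$, so
that $Z_j\subseteq J$. For $i\in J$ we call the arc $[i,i^*-1]$
{\it admissible} and set
\[
W_i=E_{i,i^*-1},\qquad \chi_i=\langle\dim W_i,\cdot\rangle.
\]
\end{definition}

Regard $I$ as a disjoint union of cycles. A {\it block of level} $r\ge0$ is a
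connected component of $\{i\in I\mid p_i\ge r\}$. The blocks of level $0$ are
the $I_j$. A block of level $r>0$ is an arc $[k,l]$ with $p_{k-1}<r$ and
$p_{l+1}<r$. Define
\[
N=\bigoplus_{r>0}\ \bigoplus_{[k,l]\text{ a block of level }r}E_{k,l}.
\]
Each $E_i$ occurs $p_i$ times as a factor of $N$, so $\dim N=\alpha-p\delta$.

\begin{proposition}\label{test}
{\bf 1.} $\Ext(N,N)=0$.

{\bf 2.} $\Hom(W_m,N)=0$ for all $m\in J$.

{\bf 3.} For each $i\in J$ there is a representation $N_i$, with all its
indecomposable summands in the exceptional tubes, such that for $m\in J$
\[
\Hom(W_m,N_i)\neq0\iff m=i.
\]
If $p_i>0$, then $N_i$ has the same regular composition factors as $N$. If
$i\in Z_j$, then it has in addition each $E_k$, $k\in I_j$, once.
\end{proposition}

\begin{proof}
Let $[k,l]$ and $[k',l']$ be blocks of positive levels $r$ and $r'$.

{\bf 1.} If $\Ext(E_{k,l},E_{k',l'})\ne0$, then
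$\Hom(E_{k',l'},E_{k+1,l+1})\neq0$. By (\ref{hom}), $k'-1\in[k,l]$ and
$l+1\in[k',l']$. This gives the contradiction
$r\le p_{k'-1}<r'\le p_{l+1}<r$.

{\bf 2.} If $\Hom(W_m,E_{k,l})\neq0$, then $m\in[k,l]$ and $l\in[m,m^*-1]$.
Hence $r\le p_m\le p_{l+1}$, whereas $p_{l+1}<r$.

{\bf 3.} If $p_i>0$, take the block $[k,l]$ of level $p_i$ containing $i$.
Then $i\neq l$, because $p_{i+1}\ge p_i$. To form $N_i$, replace the
corresponding summand $E_{k,l}$ of $N$ by $E_{k,i}\oplus E_{i+1,l}$. If
$p_i=0$, put $k=i+1$ and $N_i=N\oplus E_{k,i}$.

In both cases $N_i$ is the direct sum of $E_{k,i}$ and a subrepresentation of
$N$. By {\bf 2} and (\ref{hom}), $\Hom(W_m,N_i)\neq0$ means that $m\in[k,i]$
and $i\in[m,m^*-1]$. Both conditions hold for $m=i$. For $m\neq i$ they are
incompatible, since the first gives $p_m\ge p_i$ and the second gives
$p_i>p_m$.
\end{proof}

\begin{example}
Suppose that $I_1=\{1,\dots,6\}$ carries the coefficients $(0,1,2,1,0,1)$ and
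that all other $p_i$ vanish. The admissible arcs in $I_1$ are $[1,4]$,
$[2,3]$, and $[5,6]$. Here $N=E_{2,4}\oplus E_6\oplus E_3$, while
$N_2=E_2\oplus E_{3,4}\oplus E_6\oplus E_3$ and $N_1=N\oplus E_{2,1}$.
\end{example}

Write ${\bf 1}_i$ for the characteristic function of $\{i\}\subseteq I$. By
(b), $\langle e_i,e_m\rangle={\bf 1}_i(m)-{\bf 1}_{i+1}(m)$. Summing along an
admissible arc, we find
\begin{equation}\label{chi}
\chi_i(e_m)={\bf 1}_i(m)-{\bf 1}_{i^*}(m),\qquad \chi_i(\delta)=0.
\end{equation}
Thus $\chi_i(\alpha)=p_i-p_{i^*}=0$, and for $i\in J$ we have a
semi-invariant of weight $\chi_i$:
\[
y_i=c(W_i,\cdot)\in A.
\]

\begin{proposition}\label{weights}
{\bf 1.} $\sum_{i\in Z_j}\chi_i=\sigma$ for each $j$.

{\bf 2.} If $\sum_{i\in J}n_i\chi_i\in\ZZ\sigma$, then $n_i$ is constant on
each $Z_j$ and is zero outside these sets.

{\bf 3.} A weight $\chi$ vanishing on $\delta$ and on the dimensions of the
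summands of $N$ is an integral combination of $\sigma$ and the $\chi_i$.
\end{proposition}

\begin{proof}
The arcs $[i,i^*-1]$, $i\in Z_j$, partition $I_j$, which proves {\bf 1}.

Consider the graph on $I$ with an arrow $i\to i^*$ for each $i\in J$. For a
block $C$ of level $r$ put $C^\circ=\{i\in C\mid p_i=r\}$. By the definition
of $J$, the arrows join exactly the consecutive elements of the sets
$C^\circ$. So the components of the graph are the non-empty sets $C^\circ$.
They are the oriented cycles $Z_j$ for $r=0$, and oriented paths for $r>0$.

The hypothesis of {\bf 2} and (\ref{chi}) give
$\sum n_i({\bf 1}_i-{\bf 1}_{i^*})=0$. Hence $n_i$ is constant along each
cycle and zero along each path.

In {\bf 3}, the function $m\mapsto\chi(e_m)$ has sum zero on every block. It
also has sum zero on every $C^\circ$, because $C\setminus C^\circ$ is a
disjoint union of blocks of the next level. An integer function with sum zero
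on each component of the graph is an integral combination
$\sum n_i({\bf 1}_i-{\bf 1}_{i^*})$. Then $\chi-\sum n_i\chi_i$ vanishes on
$\delta$ and on all $e_m$, so it lies in $\ZZ\sigma$.
\end{proof}

\section{The binary form of a representation.}

By (a) there is an indecomposable $L$ of dimension $\dim L_0+\delta$. It has
defect $-1$, and $L(z)=\Hom(L_0,L)$ is two-dimensional. Let $\PP^1$ be the set
of lines in $L(z)$. For $\lambda=\kk v\in\PP^1$ let $H_\lambda$ be the
cokernel of $v:L_0\to L$.

Non-zero subrepresentations of $L_0$ and $L$ have defect at most $-1$, so
proper quotients of $L_0$ and $L$ have defect at least $0$. Hence the image of
$v$ is not a proper quotient of $L_0$. Thus $v$ is injective and
$\dim H_\lambda=\delta$. The indecomposable summands of $H_\lambda$ are proper
quotients of $L$ whose defects add up to $0$, so $H_\lambda$ is regular. By
(\ref{components}), applied to the dimension $\delta$, it lies in a single
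tube $T_\lambda$.

Let $V$ have defect $0$. Then $\langle\dim L,\dim V\rangle=\dim V(z)$, so the
linear map
\[
\phi\longmapsto\bigl(d^L_V(\phi),\ \phi_z(v)\bigr)
\]
is given by a square matrix. Its determinant $D_V(v)$ is a binary form of
degree $\dim V(z)$ in $v$. As for $c(W,\cdot)$, the coefficients of this form
are semi-invariants in $V$, of weight
$\beta\mapsto\langle\dim L,\beta\rangle-\beta_z=\sigma(\beta)$. The kernel of
the map is $\Hom(H_\lambda,V)$, so
\begin{equation}\label{root}
D_V\text{ vanishes at }\lambda\iff\Hom(H_\lambda,V)\neq0.
\end{equation}
A subrepresentation $V'\subseteq V$ of defect $0$ makes the matrix block
triangular. Hence $D_V=D_{V'}D_{V/V'}$ up to a non-zero scalar.

\begin{proposition}\label{pencil}
The map $\lambda\mapsto T_\lambda$ is a bijection from $\PP^1$ onto the set of
tubes. If $V$ is regular, then $D_V\neq0$, and $\lambda$ is a root of $D_V$ of
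multiplicity $\dim V_{T_\lambda}(z)$. If $V$ has defect $0$ but is not
regular, then $D_V=0$.
\end{proposition}

\begin{proof}
For a simple object $S$ of a tube $T$, (\ref{root}) shows that $D_S$ can
vanish at $\lambda$ only if $T_\lambda=T$. Since $\delta_z=1$, exactly one
simple object of $T$ is non-zero at $z$, and its form $\ell_T$ is linear. The
forms of the other simple objects are constants. A linear form vanishes
somewhere on $\PP^1$, so $\lambda\mapsto T_\lambda$ is surjective. As there is
more than one tube, no $D_S$ vanishes identically.

By multiplicativity, for regular $V$ the form $D_V$ is a non-zero multiple of
$\prod_T\ell_T^{\dim V_T(z)}$. Taking $V=H_\lambda$ in (\ref{root}), we see
that $\lambda$ is the unique root of $\ell_{T_\lambda}$. This proves
injectivity and the formula for the multiplicities.

A non-regular $V$ of defect $0$ has a summand $V'$ of positive defect. Then
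$\dim\Hom(H_\lambda,V')\ge\langle\delta,\dim V'\rangle>0$ for every $\lambda$,
so $D_V=0$.
\end{proof}

By \ref{pencil} and (\ref{components}), the fixed form $D_N$ divides $D_V$ for
every $V\in R(Q,\alpha)$. Choose a basis $v_0,v_1$ of $L(z)$, identify
$x\in\kk$ with the line through $xv_0+v_1$, and write
\[
F_V=D_V/D_N,\qquad F_V(xv_0+v_1)=f_0(V)x^p+f_1(V)x^{p-1}+\dots+f_p(V).
\]
Division by $D_N$ is a linear operation, so $f_0,\dots,f_p$ are
semi-invariants of weight $\sigma$. For regular $V$, the multiplicity of
$\lambda$ as a root of $F_V$ is the number $m_{T_\lambda}$ from
(\ref{components}). In particular, for any $\mu=(\mu_1,\dots,\mu_p)$ in
$(\PP^1)^p$, the form $F$ of
\[
V_\mu=N\oplus H_{\mu_1}\oplus\dots\oplus H_{\mu_p}
\]
has the roots $\mu_1,\dots,\mu_p$. So these forms fill the projective space
$\PP^p$ of binary forms of degree $p$, and $f_0,\dots,f_p$ satisfy no
homogeneous relation. Having the same non-zero weight, they are algebraically
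independent. We regard
\[
B=\kk[f_0,\dots,f_p]\subseteq A
\]
as the homogeneous coordinate ring of $\PP^p$.

Let $\lambda_j\in\PP^1$ correspond to the $j$-th exceptional tube. Evaluation
of $F_V$ at a fixed non-zero vector of $\lambda_j$ defines a linear form
$P_j\in B$. The hyperplane $P_j=0$ consists of the binary forms with the root
$\lambda_j$.

\begin{proposition}\label{generic}
{\bf 1.} The weight of a non-zero semi-invariant vanishes on $\delta$ and on
the dimensions of the summands of $N$.

{\bf 2.} If $g$ and $g'$ are non-zero semi-invariants of the same weight, then
$g/g'=u/w$ with homogeneous $u,w\in B$.
\end{proposition}

\begin{proof}
In each $L(a)$ choose a complement to the image of $v_1:L_0\to L$. For $x$ in
a cofinite subset $\Omega\subseteq\kk$, these are also complements to the
image of $xv_0+v_1$. On them, $H_x$ is given by matrices that are regular
functions of $x\in\Omega$. Remove the $\lambda_j$ from $\Omega$. We obtain a
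morphism $\mu\mapsto V_\mu$ from $\Omega^p$ to $R(Q,\alpha)$.

The orbits of these $V_\mu$ have dense union. Indeed, the $V$ for which $F_V$
has exactly $p$ distinct roots $\mu_1,\dots,\mu_p$, all in $\Omega$, form a
non-empty open set. Such a $V$ is regular, and by (\ref{components}) it is
isomorphic to $N'\oplus H_{\mu_1}\oplus\dots\oplus H_{\mu_p}$ with
$\dim N'=\dim N$. By \ref{test}.1 the orbit of $N$ is dense in $R(Q,\dim N)$,
so $V$ lies in the orbit closure of $V_\mu$. Consequently, a semi-invariant
vanishing at all $V_\mu$, $\mu\in\Omega^p$, is zero.

{\bf 1.} A non-zero semi-invariant of weight $\chi$ is non-zero at some
$V_\mu$. Multiplying a direct summand $U$ of $V_\mu$ by $s\in\kk^*$ is an
automorphism of $V_\mu$. Hence $s^{\chi(\dim U)}=1$ for all $s$, that is,
$\chi(\dim U)=0$.

{\bf 2.} Permuting the coordinates of $\mu$ does not change the orbit of
$V_\mu$, so $g(V_\mu)/g'(V_\mu)$ is a symmetric rational function of $\mu$. It
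is therefore a rational function of the elementary symmetric polynomials,
which are $\pm f_m(V_\mu)/f_0(V_\mu)$. Thus it equals $u(V_\mu)/w(V_\mu)$ for
some homogeneous $u,w\in B$ of equal degree. The semi-invariant $gw-g'u$
vanishes at all $V_\mu$, $\mu\in\Omega^p$, so it is zero.
\end{proof}

\section{Generators and relations.}

By \ref{test}.2, and since there are no homomorphisms between different tubes,
\begin{equation}\label{nonzero}
y_i(V_\mu)\neq0\quad\text{if } i\in J\cap I_j\text{ and }
\lambda_j\notin\{\mu_1,\dots,\mu_p\}.
\end{equation}
In particular, no $y_i$ is zero. Put $M_j=\prod_{i\in Z_j}y_i$.

\begin{theorem}\label{presentation}
The algebra $A$ is generated by $f_0,\dots,f_p$ and $y_i$, $i\in J$. After
rescaling the $P_j$, the ideal of relations is generated by
\[
P_j=\prod_{i\in Z_j}y_i,\qquad j=1,\dots,\nu.
\]
The monomials in the $y_i$ that contain none of the $M_j$ form a basis of the
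$B$-module $A$.
\end{theorem}

\begin{proof}
{\it The relations hold.} By \ref{weights}.1, $M_j$ has the same weight as
$f_0$. By \ref{generic}.2, $wM_j=u$ for some coprime homogeneous $u,w\in B$.
Evaluating at the $V_\mu$ and using (\ref{nonzero}), we see that $u$ and $w$
have the same zeros in $\PP^p$ outside the hyperplane $P_j=0$. Being coprime,
they have no irreducible factor other than $P_j$. Comparing weights, we find
that $M_j$ is a non-zero multiple of $P_j$. We rescale $P_j$ so that
$P_j=M_j$.

{\it Generation.} Let $g$ be a non-zero semi-invariant. By \ref{generic}.1 and
\ref{weights}.3, it has the weight of a Laurent monomial in $f_0$ and the
$y_i$. So \ref{generic}.2 gives
\[
g=\frac uw\prod_{i\in J}y_i^{n_i},\qquad n_i\in\ZZ,
\]
with coprime homogeneous $u,w\in B$. Replacing each factor $P_j$ of $u$ or $w$
by $M_j$, we may assume that no $P_j$ divides $uw$ in $B$. We now evaluate the
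polynomial identity
\begin{equation}\label{cleared}
g\,w\prod_{n_i<0}y_i^{-n_i}=u\prod_{n_i>0}y_i^{n_i}
\end{equation}
at two kinds of representations.

First take $V_\mu$ with no coordinate of $\mu$ among the $\lambda_j$. By
(\ref{nonzero}), every zero of $w$ in $\PP^p$ is a zero of
$uP_1\cdots P_\nu$. These two polynomials are coprime, so $w$ is a constant.

Next suppose that $n_i<0$ for some $i$, and take
\[
V=N_i\oplus H_{\mu_1}\oplus\dots\oplus H_{\mu_q},\qquad
\mu_1,\dots,\mu_q\in\PP^1\setminus\{\lambda_1,\dots,\lambda_\nu\},
\]
where $q=p$ if $p_i>0$, and $q=p-1$ if $i\in Z_j$. By \ref{test}.3,
$\dim V=\alpha$, and $y_m(V)=0$ exactly for $m=i$. The roots of $F_V$ are
$\mu_1,\dots,\mu_p$ in the first case and $\lambda_j,\mu_1,\dots,\mu_{p-1}$ in
the second. So $F_V$ runs over a dense subset of $\PP^p$, respectively of the
hyperplane $P_j=0$. Since $u$ is non-zero and no $P_j$ divides it, we can
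choose $V$ with $u(V)\neq0$. Then the left side of (\ref{cleared}) vanishes at
$V$ and the right side does not, a contradiction. Thus all $n_i\ge0$, and $g$
is a monomial in the $y_i$ times an element of $B$.

{\it There are no other relations.} Call a monomial $\prod y_i^{n_i}$ reduced
if $\min_{i\in Z_j}n_i=0$ for every $j$. Modulo the stated relations, every
polynomial in the generators is a $B$-linear combination of reduced monomials.
By \ref{weights}.2, distinct reduced monomials have distinct weights modulo
$\ZZ\sigma$. The weights of $B$ lie in $\ZZ\sigma$ and $A$ is a domain, so the
reduced monomials are linearly independent over $B$.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha=p\delta+\sum_{i\in I}p_ie_i$ be a canonical decomposition with
$p>0$. Then $\kk[R(Q,\alpha)]^{SL(\alpha)}$ is a polynomial algebra unless
$p=1$, $\nu=3$, and each of $I_1,I_2,I_3$ contains at least two indices $i$
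with $p_i=0$. In that case it is a hypersurface and is not a polynomial
algebra.
\end{theorem}

\begin{proof}
Evaluations of binary forms of degree $p$ at no more than $p+1$ distinct
points of $\PP^1$ are linearly independent. So if $\nu\le p+1$, we can
complete $P_1,\dots,P_\nu$ to a basis of the span of $f_0,\dots,f_p$ by adding
$p+1-\nu$ of the $f_m$. The relations of \ref{presentation} just eliminate the
$P_j$. Hence $A$ is the polynomial algebra on these $f_m$ and all the $y_i$.

Otherwise $p=1$ and $\nu=3$. Then $B=\kk[P_1,P_2]$ and
$c_1P_1+c_2P_2+c_3P_3=0$ with all $c_j\neq0$. Eliminating $P_1$ and $P_2$, we
see that $A$ is generated by the $y_i$, $i\in J$, subject to the single
relation
\begin{equation}\label{trinomial}
c_1\prod_{i\in Z_1}y_i+c_2\prod_{i\in Z_2}y_i+c_3\prod_{i\in Z_3}y_i=0.
\end{equation}
If some $Z_j$ has only one element, this relation eliminates the corresponding
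generator, and $A$ is a polynomial algebra. If every $Z_j$ has at least two
elements, the hypersurface (\ref{trinomial}) is singular at the origin, so $A$
is not a polynomial algebra.
\end{proof}

\begin{remark}
For $\alpha=p\delta$ we have $J=I$, $Z_j=I_j$, and $y_i=c(E_i,\cdot)$. By
\ref{presentation}, $f_0,\dots,f_p$ is a basis of the space of weight
$\sigma$, and $y_i$ spans the space of weight
$\chi_i=-\langle\cdot,e_{i+1}\rangle$. So $y_i$ is proportional to
$c(\cdot,E_{i+1})$, which has this weight and is non-zero at a generic
$V_\mu$. The last proof shows that the $y_i$ and $\max(p+1-\nu,0)$ of the
$f_m$ form a minimal system of generators. They are algebraically independent
unless $p=1$ and $\nu=3$, when (\ref{trinomial}) is the only relation. This
recovers \cite[Theorem~8.2]{sh} as well.
\end{remark}

\end{document}
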